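# Learning Indifference with Categories: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central result of Jehiel and Satpathy (2026) concerns a decision-maker who learns one valuation per category of alternatives. When categories pay well enough in the absence of competition, learning converges to a unique equilibrium, which tends to a mixed outcome as logit noise vanishes. The original proof passes through a covariance criterion, the o-minimality of the real exponential field, and the limit-set theory of stochastic approximation. We prove the same theorem, with the same threshold, using none of these tools. The argument rests on one inequality for weighted averages. It also identifies the limit as the only valuation equilibrium whose choice profile can be approximated by logit profiles.

**Keywords:** Valuation Equilibrium, Logit Choice, Reinforcement Learning

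**JEL Codes:** C62, C73, D83

## 1 Introduction

Nora buys a coffee every morning and remembers only its origin and how much she liked it. Some cafés serve a single origin and prepare it very well. Others offer several and take less care. She scores each origin by averaging her past cups, and when she has a choice she usually orders the one with the best score. Her favorite therefore collects most of the mediocre cups, and its lead erodes. Where do her scores settle, and what does she order once she almost never experiments?

Jehiel and Satpathy (2026), henceforth JS, answer these questions in their Theorem 5, which they present as their central result. If payoffs in single-category menus are high enough, there is a unique, globally stable equilibrium at every logit sensitivity. As sensitivity grows, valuations and choice probabilities converge, and the limit mixes between categories of equal value.

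The deepest input to their proof serves to show that this limit exists. Compactness supplies accumulation points, and each is a valuation equilibrium in the sense of Jehiel and Samet (2007). But such equilibria can form a continuum, along which the path might oscillate. JS exclude oscillation through the o-minimality of the real exponential field, a major theorem of model theory (Wilkie, 1996).

We show instead that two accumulation points can be compared directly. Among the categories on which their choices differ, take the one whose valuation rises most from the first point to the second, breaking ties by the logit scores. That category is chosen weakly more often in every menu. Its average payoff must then be lower, so all of these categories have lost value. By symmetry they have all gained value too, so there are none. The same comparison at fixed sensitivity gives existence, uniqueness, stability, and almost-sure convergence of learning. Beyond calculus and compactness, we use only the strong law for martingale differences, and only for the last conclusion.

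Section 2 sets out the model. Section 3 states the theorem and the three lemmas behind it. Section 4 compares the two proofs, Section 5 credits earlier work, and Section 6 concludes. The appendix gives the proofs in full.

## 2 Model

### 2.1 Primitives

Let $\mathcal S$ be a finite set of similarity classes and $\Omega$ a family of nonempty subsets of $\mathcal S$, called menus. Menu $\omega$ occurs with probability $p(\omega)>0$, and class $s\in\omega$ has baseline expected payoff $\pi_s(\omega)$. A menu is *competitive* if $|\omega|\ge2$. Write $\mathcal C_s$ for the competitive menus containing $s$. Throughout, $\|\cdot\|$ is the sup norm and vector inequalities hold coordinatewise.

**Assumption 1.** We have $|\mathcal S|\ge2$, and $\{s\}\in\Omega$ for every $s$. The graph joining classes that share a menu is connected.

Put $q_s=p(\{s\})$, $a_s=\pi_s(\{s\})$, and $q=\min_s q_s\in(0,\tfrac12]$. Singleton payoffs are raised by a common amount $z$, so actual expected payoffs are
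$$\pi^z_s(\omega)=\pi_s(\omega)+z\,\mathbf 1\{\omega=\{s\}\}.$$

A *profile* $\sigma$ gives the probability $\sigma^s_\omega$ of choosing $s$ from each menu $\omega$, with $\sigma^s_\omega=0$ if $s\notin\omega$. Write $\sigma^s=(\sigma^s_\omega)_{\omega\in\Omega}$. The frequency and average payoff of class $s$ are
$$D_s(\sigma)=\sum_{\omega\ni s}p(\omega)\sigma^s_\omega,\qquad G_s(\sigma)=\frac{1}{D_s(\sigma)}\sum_{\omega\ni s}p(\omega)\sigma^s_\omega\,\pi^z_s(\omega).$$
Since $D_s\ge q_s$, the map $G$ is continuous and bounded on the compact set of profiles.

The logit profile with scores $\theta\in\mathbb R^{\mathcal S}$ is
$$L^s_\omega(\theta)=\frac{e^{\theta_s}}{\sum_{j\in\omega}e^{\theta_j}},\qquad s\in\omega.$$
Let $\mathcal L$ be the closure of the set of logit profiles. At sensitivity $\beta\in[0,\infty)$, valuations $v$ induce the profile $L(\beta v)$, and we set
$$\Lambda(v)=D(L(\beta v)),\qquad g(v)=G(L(\beta v)).$$

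### 2.2 Learning Dynamics

At each date $k\ge0$, a menu $\omega_k$ is drawn from $p$, independently of the past. Nora draws a class $s_k$ from $L_{\omega_k}(\beta v_k)$ and receives a reward $r_k$. Conditional on the past and on $(\omega_k,s_k)$, the reward has mean $\pi^z_{s_k}(\omega_k)$ and a second moment bounded by a fixed constant. This covers the model of JS, where classes consist of alternatives with square-integrable rewards and a fixed rule selects within the chosen class.

Let $N_{k,s}=\sum_{t<k}\mathbf 1\{s_t=s\}$. Given initial valuations $v_0$ and prior weights $\kappa_s>0$, her valuations and sampling frequencies are
$$v_{k,s}=\frac{\kappa_sv_{0,s}+\sum_{t<k}\mathbf 1\{s_t=s\}r_t}{\kappa_s+N_{k,s}},\qquad x_{k,s}=\frac{\kappa_s+N_{k,s}}{\sum_j\kappa_j+k}.\tag{1}$$
The associated *joint dynamics* in continuous time are
$$\dot v_s=\frac{\Lambda_s(v)}{x_s}\bigl(g_s(v)-v_s\bigr),\qquad \dot x_s=\Lambda_s(v)-x_s,\tag{2}$$
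where $v\in\mathbb R^{\mathcal S}$ and $x$ is a strictly positive probability vector. The *normalized dynamics* are $\dot v=g(v)-v$.

**Definition 1.** A *smooth valuation equilibrium* (SVE) is a vector $v$ with $v=g(v)$. A *valuation equilibrium* (VE) is a pair $(\sigma,v)$ such that $v=G(\sigma)$ and $\sigma^s_\omega>0$ only if $v_s=\max_{j\in\omega}v_j$.

## 3 Results

### 3.1 Global Convergence and Limiting Indifference

Let $\ell_s$ and $h_s$ be the lowest and highest values of $\pi_s$ on $\mathcal C_s$, and let $P_s=\sum_{\omega\ni s}p(\omega)$. Let $M$ be the largest baseline payoff and $c$ the smallest probability of a competitive menu. Put $\underline a=\min_sa_s$ and $\lambda=\max_s q_s/(q_s+c)<1$. The threshold in Appendix D of JS can be written as
$$\bar z=\max\left\{\max_s\Bigl[\ell_s-a_s+\frac{P_s}{q_s}(h_s-\ell_s)\Bigr],\ \frac{M-\underline a}{1-\lambda}\right\}\ge0.\tag{3}$$

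**Theorem 1 (Jehiel and Satpathy).** *Under Assumption 1, fix $z>\bar z$.*

*(i) Each $\beta\in[0,\infty)$ admits exactly one SVE $v^\beta$. The point $(v^\beta,\Lambda(v^\beta))$ is globally asymptotically stable under (2), as is $v^\beta$ under the normalized dynamics.*

*(ii) The pair $(L(\beta v^\beta),v^\beta)$ tends to a VE $(\sigma^\infty,v^\infty)$ as $\beta\to\infty$. In some competitive menu, at least two classes are chosen with positive probability under $\sigma^\infty$, and they tie for the highest valuation in that menu.*

*(iii) For each $\beta\in[0,\infty)$, any initial valuations, and any positive prior weights, the process (1) converges almost surely to $(v^\beta,\Lambda(v^\beta))$.*

Parts (i) and (ii) contain Theorem 5 of JS. The normalized dynamics and part (iii) come from the fuller statement in their appendix. Assumption 1 and $z>\bar z$ are maintained from here on.

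### 3.2 Dilution and a Maximum Principle

High singleton payoffs keep a class's average above every expected payoff it earns in competition. Additional competitive observations can only pull that average down.

**Lemma 1 (Dilution).** *If two profiles satisfy $\sigma^s\ge\tau^s$, then $G_s(\sigma)\le G_s(\tau)$. The inequality is strict unless $\sigma^s=\tau^s$.*

Under logit choice, the class whose valuation rises most gains share in every menu. Lemma 1 therefore applies to it.

**Lemma 2 (Maximum principle).** *Let $u,v\in\mathbb R^{\mathcal S}$. If $s$ maximizes $v_j-u_j$ over $j\in\mathcal S$, then $g_s(v)\le g_s(u)$.*

Taking $u$ to be an equilibrium shows that the largest valuation error is always pushed toward zero. This yields parts (i) and (iii). Along (2), it gives
$$\|v(t)-v^\beta\|\le e^{-qt}\,\|v(0)-v^\beta\|,\tag{4}$$
at a rate that depends on neither the sensitivity nor the initial condition.

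### 3.3 Selection in the High-Sensitivity Limit

A limiting profile is no longer determined by its valuations, because tied classes can be mixed in many ways. It does, however, belong to $\mathcal L$, and this is enough to identify it.

**Lemma 3 (Selection).** *At most one VE has its profile in $\mathcal L$.*

The equilibrium path thus has a single accumulation point. Its limit is the unique VE with a profile in $\mathcal L$.

The restriction to $\mathcal L$ matters, as a variant of an example in JS shows. Take three classes and six equally likely menus. Each singleton pays $z>\bar z=3$. In $\{A,B\}$, $\{B,C\}$, and $\{C,A\}$, the first class pays $1$ and the second pays $0$. Choosing the first class with probability $\alpha$ in each binary menu gives every class the average $(z+\alpha)/2$, so every $\alpha\in[0,1]$ defines a VE. A profile in $\mathcal L$ has equal products of choice probabilities in the two directions around the triangle. Hence $\alpha^3=(1-\alpha)^3$, and the limit is $\alpha=1/2$.

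## 4 Discussion

The table lists what each proof uses for each conclusion.

| Conclusion | JS | This paper |
|---|---|---|
| Existence | Brouwer's theorem | Lemma 2 and a minimization |
| Uniqueness and stability | Covariance formula for the Jacobian, averaged Jacobians on a payoff box, and a projection estimate outside the box | Lemma 2 at the largest error |
| Convergence as $\beta\to\infty$ | O-minimality of $\mathbb R_{\exp}$ and the monotonicity theorem | Lemma 3 |
| Indifference and mixing | Two arguments by contradiction | The second of these alone |
| Almost-sure convergence | Boundedness and sampling estimates, asymptotic pseudo-trajectories, and chain transitivity | Lemma 2, the strong law, and a scalar recursion |

The tools of JS also serve other results in their paper. Their covariance theorem, for example, covers some problems without singleton menus. We bypass those results and do not reprove them.

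## 5 Related Literature

The closest work is JS, to whom the model, the theorem, and the threshold are due. We borrow three of their steps and prove them again below: the bound placing class averages above competitive payoffs, the use of the largest valuation error as a Lyapunov function, and the payoff comparison that excludes a pure limit. Satpathy (2026) extends the framework to Markov decision processes, again using a covariance condition, stochastic approximation, and o-minimal geometry. Our contribution is Lemma 3 and the direct route from Lemma 1 to the remaining conclusions.

Lemma 2 is a gross-substitutes argument. Examining the coordinate furthest from equilibrium goes back at least to Arrow, Block, and Hurwicz (1959). Berry, Gandhi, and Haile (2013) and Galichon, Samuelson, and Vernet (2025) develop related comparison results for demand and supply systems. Our existence step is the least-supersolution argument familiar from Perron's method and Tarski (1955).

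Monotonicity alone does not generally make a path of fixed points converge. Discounted values of stochastic games can oscillate (Vigeral, 2013), and o-minimality restores convergence (Bolte, Gaubert, and Vigeral, 2015). Lemma 3 uses the product form of logit instead. It is a relative of Birch's (1963) theorem that a log-linear distribution is determined by its marginals, and its summation step is the usual passage from likelihood ratios to stochastic dominance. Ranking first by valuations and then by scores echoes Cerreia-Vioglio et al. (2021), who describe Luce's axiom as maximization followed by random tie-breaking.

For part (iii), removing the noise and then arguing in the sup norm follows the approach of Tsitsiklis (1994) to Q-learning. It replaces the limit-set theory of Benaïm (1999) used by JS.

## 6 Conclusion

When singleton payoffs are high, choosing a class more often lowers its average payoff. Applied to the class with the largest valuation change, this fact determines the equilibrium at each sensitivity and drives learning toward it. Applied to limits of logit profiles, it also determines the mixture that survives as noise vanishes.

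# Appendix

**Proof guide.** Section A proves the three lemmas. Sections B, C, and D prove parts (i), (ii), and (iii) of Theorem 1.

## A Comparison lemmas

**Proof of Lemma 1.** By (3), $a_s+z-\ell_s>(P_s/q_s)(h_s-\ell_s)\ge0$. The singleton menu has weight at least $q_s/P_s$ in the average $G_s(\tau)$, and every other menu pays at least $\ell_s$. Hence
$$G_s(\tau)\ge\ell_s+\frac{q_s}{P_s}(a_s+z-\ell_s)>h_s.$$
By the definition of $G_s$,
$$D_s(\sigma)\bigl[G_s(\tau)-G_s(\sigma)\bigr]=\sum_{\omega\ni s}p(\omega)\,\sigma^s_\omega\bigl[G_s(\tau)-\pi^z_s(\omega)\bigr].$$
The same sum with $\tau^s_\omega$ in place of $\sigma^s_\omega$ is zero. Subtracting it cancels the singleton term and leaves
$$D_s(\sigma)\bigl[G_s(\tau)-G_s(\sigma)\bigr]=\sum_{\omega\in\mathcal C_s}p(\omega)\,(\sigma^s_\omega-\tau^s_\omega)\bigl[G_s(\tau)-\pi_s(\omega)\bigr].$$
Every square bracket on the right is positive, which gives both claims. ∎

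**Proof of Lemma 2.** For every $j$ we have $v_j-v_s\le u_j-u_s$. Since $L^s_\omega(\beta v)=1/\sum_{j\in\omega}e^{\beta(v_j-v_s)}$ for $s\in\omega$, it follows that $L^s(\beta v)\ge L^s(\beta u)$. Apply Lemma 1. ∎

**Proof of Lemma 3.** Let $(\sigma,v)$ and $(\tau,u)$ be VE with $\sigma=\lim_nL(\theta^n)$ and $\tau=\lim_nL(\eta^n)$. Suppose that $E=\{j:\sigma^j\ne\tau^j\}$ is nonempty. Let $E^*$ be the set of maximizers of $v_j-u_j$ over $E$. Choose $s\in E^*$ that maximizes $\theta^n_j-\eta^n_j$ over $E^*$ for infinitely many $n$. We claim that
$$\sigma^s_\omega\,\tau^j_\omega\ \ge\ \sigma^j_\omega\,\tau^s_\omega\qquad\text{for all }j\in E,\ \omega\in\Omega.\tag{A.1}$$
We may assume that the right side is positive. Then $j,s\in\omega$, and the VE condition gives $v_j\ge v_s$ and $u_s\ge u_j$. Thus $j\in E^*$, so $\theta^n_s+\eta^n_j\ge\theta^n_j+\eta^n_s$ for infinitely many $n$. Exponentiating, dividing by the two logit denominators of $\omega$, and taking limits proves (A.1).

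The two profiles agree outside $E$, so they give $E$ the same total probability $m_\omega$ in each menu. Summing (A.1) over $j\in E$ yields $m_\omega\sigma^s_\omega\ge m_\omega\tau^s_\omega$. If $m_\omega=0$, then $\sigma^s_\omega=\tau^s_\omega=0$. Hence $\sigma^s\ge\tau^s$, and these vectors differ because $s\in E$.

Lemma 1 now gives $v_s<u_s$. As $s\in E^*$, we get $v_j<u_j$ for every $j\in E$. Exchanging the two equilibria gives $u_j<v_j$ for every $j\in E$, a contradiction. Therefore $\sigma=\tau$ and $v=G(\sigma)=u$. ∎

## B Equilibrium and global stability

**Proof of Theorem 1(i).** *Existence.* Since $g$ is continuous and bounded, $U=\{v:g(v)\le v\}$ is nonempty, closed, and bounded below. Thus $\sum_sv_s$ attains its minimum over $U$ at some $v^*$. Suppose $g_s(v^*)<v^*_s$ for some $s$. Obtain $v$ from $v^*$ by lowering coordinate $s$ so slightly that $g_s(v)\le v_s$ still holds. Every $j\ne s$ maximizes $v_j-v^*_j$, so Lemma 2 gives $g_j(v)\le g_j(v^*)\le v^*_j=v_j$. Then $v\in U$, contradicting minimality. Hence $v^*=g(v^*)$.

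*Uniqueness.* Apply Lemma 2 to $v^*+w$ and $v^*$, in one order if $w_s>0$ and in the other if $w_s<0$. For every $w\in\mathbb R^{\mathcal S}$, this gives
$$|w_s|=\|w\|\quad\Longrightarrow\quad w_s\bigl[g_s(v^*+w)-v^*_s\bigr]\le0.\tag{B.1}$$
If $v^*+w$ is also an SVE, then (B.1) reads $\|w\|^2\le0$.

*Stability.* Along a solution of (2), $\sum_sx_s=1$ because $\sum_s\Lambda_s=1$, and $x_s\ge\min\{x_s(0),q\}$ because $\Lambda_s\ge q$. In particular, $\Lambda_s/x_s\ge q$. Put $w=v-v^*$. Whenever $|w_s|=\|w\|$, (B.1) gives
$$w_s\dot w_s=\frac{\Lambda_s(v)}{x_s}\Bigl(w_s\bigl[g_s(v)-v^*_s\bigr]-w_s^2\Bigr)\le-q\,w_s^2.$$
The right derivative of a maximum of finitely many $C^1$ functions is the largest derivative among those attaining the maximum. Hence $e^{2qt}\max_sw_s(t)^2$ is nonincreasing, which is (4). The solution stays in a compact subset of the state space, so it exists for all $t\ge0$.

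Next, $\sum_j|\partial L^s_\omega/\partial\theta_j|=2L^s_\omega(1-L^s_\omega)\le\tfrac12$, so $\Lambda$ is $(\beta/2)$-Lipschitz. Variation of constants in the equation for $x$, together with (4) and $q\le\tfrac12$, gives
$$\|x(t)-\Lambda(v^*)\|\le e^{-t}\|x(0)-\Lambda(v^*)\|+\beta e^{-qt}\|v(0)-v^*\|.$$
This bound and (4) establish Lyapunov stability and global attraction. For the normalized dynamics, replace $\Lambda_s/x_s$ by $1$. ∎

## C The high-sensitivity limit

**Proof of Theorem 1(ii).** *Convergence.* The pairs $(L(\beta v^\beta),v^\beta)$ lie in the compact graph of $G$ over $\mathcal L$. Let $(\sigma,v)$ be their limit along some sequence $\beta\to\infty$. Then $\sigma\in\mathcal L$ and $v=G(\sigma)$. If $s,j\in\omega$ and $v_s<v_j$, then along this sequence
$$L^s_\omega(\beta v^\beta)\le e^{-\beta(v^\beta_j-v^\beta_s)}\longrightarrow0.$$
Thus $(\sigma,v)$ is a VE. By Lemma 3 it is the only accumulation point, so the whole path converges to it.

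*Mixing.* Suppose $\sigma$ is pure in every menu. Some class $i$ minimizes $v^\beta$ along a sequence $\beta\to\infty$, and hence minimizes $v$. Along that sequence, $i$ has probability at most $\tfrac12$ in every competitive menu. By purity, $\sigma$ selects it only in its singleton menu, so $v_i=a_i+z$.

Let $j$ be the class that $\sigma$ selects in some competitive menu. Then $D_j(\sigma)\ge q_j+c$, and (3) gives
$$v_j\le M+\frac{q_j}{D_j(\sigma)}\,z\le M+\lambda z<\underline a+z\le v_i.$$
This contradicts the minimality of $v_i$. Some menu therefore has two classes chosen with positive probability. By the VE condition, both maximize $v$ in that menu. ∎

## D The stochastic learning process

We use the following strong law (Hall and Heyde, 1980, Theorem 2.18). If $(\xi_t)$ are martingale differences with $\sup_t\mathbb E[\xi_t^2]<\infty$, then $k^{-1}\sum_{t<k}\xi_t\to0$ almost surely.

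**Proof of Theorem 1(iii).** *Removing the noise.* Let $v^*$ be the SVE, and define the bounded Lipschitz functions
$$f_s(v)=\Lambda_s(v)\bigl[g_s(v)-v^*_s\bigr]=\sum_{\omega\ni s}p(\omega)L^s_\omega(\beta v)\bigl[\pi^z_s(\omega)-v^*_s\bigr].$$
For $k\ge1$, put
$$B_{k,s}=\sum_{t<k}\Lambda_s(v_t)\in[qk,k],\qquad w_{k,s}=\frac1{B_{k,s}}\sum_{t<k}f_s(v_t).$$
The sequence $(w_k)$ is bounded. Given the history before date $t$, the variables $\mathbf 1\{s_t=s\}$ and $\mathbf 1\{s_t=s\}(r_t-v^*_s)$ have means $\Lambda_s(v_t)$ and $f_s(v_t)$, and uniformly bounded second moments. By (1) and the strong law, almost surely,
$$\kappa_s+N_{k,s}=B_{k,s}+o(k),\qquad(\kappa_s+N_{k,s})(v_{k,s}-v^*_s)=B_{k,s}w_{k,s}+o(k).\tag{D.1}$$
Fix a path on which (D.1) holds for every $s$. Dividing the second relation by the first shows that $v_k-v^*-w_k\to0$.

*A scalar recursion.* By construction,
$$w_{k+1,s}=\Bigl(1-\frac{\Lambda_s(v_k)}{B_{k+1,s}}\Bigr)w_{k,s}+\frac{f_s(v_k)}{B_{k+1,s}}.\tag{D.2}$$
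Hence $w_{k+1}-w_k\to0$, and so $\varepsilon_k:=\|f(v_k)-f(v^*+w_{k+1})\|\to0$.

Choose $s$ with $|w_{k+1,s}|=\|w_{k+1}\|$, and let $\zeta\in\{-1,0,1\}$ be the sign of $w_{k+1,s}$. By (B.1), $\zeta f_s(v^*+w_{k+1})\le0$, so $\zeta f_s(v_k)\le\varepsilon_k$. The coefficient of $w_{k,s}$ in (D.2) lies in $[0,1-q/(k+1)]$. Multiplying (D.2) by $\zeta$ therefore gives
$$\|w_{k+1}\|\le\Bigl(1-\frac q{k+1}\Bigr)\|w_k\|+\frac{\varepsilon_k}{q(k+1)}.$$
Fix $\delta>0$. For all large $k$ we have $\varepsilon_k\le q^2\delta$, and then
$$\|w_{k+1}\|-\delta\le\Bigl(1-\frac q{k+1}\Bigr)\bigl(\|w_k\|-\delta\bigr).$$
The product of these factors tends to zero, so $\limsup_k\|w_k\|\le\delta$. As $\delta$ is arbitrary, $w_k\to0$ and $v_k\to v^*$. Finally, $B_{k,s}/k\to\Lambda_s(v^*)$ by Cesàro averaging, and (D.1) gives $x_k\to\Lambda(v^*)$. ∎
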